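\documentclass[letterpaper,11pt]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,booktabs,tabularx}
\usepackage[round]{natbib}

\declaretheorem{theorem}
\declaretheorem{lemma}
\declaretheorem[style=definition]{example}
\newcommand{\LD}{\mathit{LD}}
\newcommand{\SD}{\mathit{SD}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The First Broken Guarantee:\\ A Short Analysis of the Vigilant Eating Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vigilant eating rule of Aziz and Brandl extends the probabilistic serial rule to any closed set of feasible allocations. We give a short, self-contained proof of its main properties in their full generality. The rule is constrained efficient, runs in polynomial time on unions of polytopes, is characterized by ordinal egalitarianism on convex sets, and treats equals equally. Our argument compares the outcome with a rival allocation in one round only, the first whose guarantees the rival breaks. The first agent let down in that round strictly prefers the outcome, which gives efficiency. If the midpoint of the two allocations is feasible, the same round shows that the outcome is better in the leximin order, which gives both fairness properties. The proof also covers collective choice problems with a compact set of outcomes.
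\end{abstract}

\section{Introduction}

Lotteries allow a designer to share indivisible objects fairly, and eating rules are among the best understood ways to design them. Under the probabilistic serial rule of \citet{BM01}, all agents consume probability at the same speed, each from the best object still in supply. In applications, supply is seldom the only constraint. Quotas, diversity targets, and stability requirements also restrict the allocation, and the resulting feasible set need not be convex.

\citet{AB22} handle all such constraints with the \emph{vigilant eating rule (VER)}. It raises guarantees in rounds and makes sure that some feasible allocation always meets them. Their main result is that VER terminates and is constrained efficient for every closed feasible set, is computable in polynomial time on unions of polytopes, is ordinally egalitarian on convex sets, and treats equals equally.

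They obtain efficiency and the two fairness properties by three separate arguments. For efficiency, they turn a dominating allocation into a continuous eating path, find the time at which it leaves the path of the rule, and show that this time falls between two rounds. For ordinal egalitarianism, they follow the entries of a leximin optimum by induction over the rounds. For equal treatment, a second induction compares the options of two agents round by round.

\paragraph{Contributions}
We replace these three arguments by one comparison (see Table~\ref{tab:proofs}). The allocations that meet the current guarantees form a shrinking set. Any rival that the agents can tell apart from the outcome drops out of this set in some round, and that round already contains the reason why the rival loses. No eating path is attached to the rival, and no leximin optimum has to be tracked. Equal treatment needs no argument about the run at all, because swapping two equal agents produces a rival that ties in the leximin order.

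The rule and the five theorems below are due to \citet{AB22}, and we state the theorems in their order. We use none of their results. The only outside facts we need are two standard ones about linear programming, and only for the running time. There we add a bound on the size of the numbers passed from round to round, a point that their proof does not discuss. Their variant with unequal eating rates and their case study of stable matching are separate topics that we do not treat.

\begin{table}[tb]
\centering\small
\begin{tabularx}{\textwidth}{lXX}
\toprule
Property & \citet{AB22} & This paper\\
\midrule
Efficiency & continuous eating paths, aligned with the rounds & the first guarantee that the rival breaks\\
Ordinal egalitarianism & induction on the entries of a leximin optimum & the same guarantee and one midpoint\\
Equal treatment & induction on the options of two agents & immediate from the previous row\\
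\bottomrule
\end{tabularx}
\caption{The two sets of proofs. All comparisons refer to the arXiv version of their paper.}
\label{tab:proofs}
\end{table}

\section{Related Work}

\paragraph{Eating under constraints}
The probabilistic serial rule was extended to weak preferences by \citet{KS06}, to bi-hierarchical upper quotas by \citet{BCKM13}, and to social choice by \citet{AS14}. \citet{Bal22} allows arbitrary ex-post constraints. He describes the extendable partial allocations by linear inequalities with non-negative coefficients, an approach that \citet{ST26} make explicit for minimum quotas. \citet{She20} allows weak preferences and arbitrary linear constraints, and derives efficiency from a Fourier--Motzkin projection and a lemma on minimal bottleneck sets. All of these feasible sets are polytopes. Our proof of efficiency uses no geometric description of the feasible set.

\paragraph{Leximin characterizations}
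\citet{Bog15} introduced ordinal egalitarianism and used it to characterize the serial rule. \citet{Bog18} did the same for the rule of \citet{AS14}. \citet{GSW20} prove leximin optimality for allocation with several types of objects, by induction along the sorted vector. Raising lower bounds uniformly is also the classical way to compute max-min fair points of convex sets \citep[see][]{RL07}.

\paragraph{Ideas we borrow}
The closest work is that of \citet{AB22}. Our termination argument is theirs in substance, and so is the reduction to linear programs. Selecting an earliest moment and then an earliest agent is also their idea. They look for the first agent who gains along the path of a dominating allocation, whereas we look for the first guarantee broken by an arbitrary one. This change removes the paths and lets one comparison serve for fairness as well. Averaging two feasible points is a standard device in max-min fairness, and they too average an allocation with its swapped copy. Bounding a lexicographic optimum through a vertex is standard in linear programming.

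\section{The Model}

The agents are $N=\{1,\dots,n\}$, and the set $O$ consists of $m$ objects. Agent $i$ ranks the objects by a complete and transitive relation $\succsim_i$. It partitions $O$ into a set $\mathcal E_i$ of indifference classes, which it orders strictly. An \emph{allocation} is a non-negative $N\times O$ matrix with column sums at most $1$. Throughout, $X$ is a non-empty closed, and hence compact, set of \emph{feasible} allocations. Any further requirement, such as assigning every object in full, is part of $X$.

A \emph{cell} is a pair $c=(i,E)$ with $E\in\mathcal E_i$, so there are at most $mn$ cells. For an allocation $q$, let
\[
q(i,E)=\sum_{o\in E}q(i,o)
\qquad\text{and}\qquad
t_q(i,E)=\sum_{E'\succsim_i E}q(i,E').
\]
We compare allocations with vectors indexed by cells through the values $q(c)$, and we define $t_\pi$ for such a vector $\pi$ by the same formula. The indicator vector of a set $D$ of cells is $\one_D$. Allocations that agree on all cells are \emph{equivalent}, written $p\sim q$.

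Agent $i$ \emph{lexicographically prefers} $p$ to $q$, written $p\succ_i^{\LD}q$, if they differ on some cell of hers and $p$ is larger on the best such cell. An allocation $p\in X$ is \emph{constrained $\LD$-efficient} if there is no $q\in X$ that some agent lexicographically prefers to $p$ while every other agent does so too or is indifferent. It is \emph{constrained $\SD$-efficient}, or ordinally efficient, if no $q\in X$ has $t_q\ge t_p$ and $t_q\ne t_p$. The first property implies the second, since $t_q-t_p$ equals $q-p$ on the best cell of an agent where $p$ and $q$ differ.

\section{The Vigilant Eating Rule}\label{sec:ver}

We recall the rule and then state its properties, each with the reason why it holds. The appendix contains the complete proofs.

\subsection{Vigilant Eating}

At the start of round $k=0,1,\dots$, every cell $c$ carries a guarantee $\pi^k(c)$, with $\pi^0=0$. The allocations still in contention are
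\[
X^k=\{q\in X: q\ge\pi^k\}.
\]
We say that $q$ \emph{exceeds} $\pi^k$ on a set of cells if it is strictly larger on each of them. Round $k$ has three steps.

\begin{enumerate}
\item The agents move in the order $1,\dots,n$. A cell of agent $i$ is \emph{available} if some $q\in X^k$ exceeds $\pi^k$ on this cell and on all cells chosen by agents $1,\dots,i-1$ in this round. Agent $i$ \emph{chooses} her best available cell $(i,E_i)$ and \emph{skips} her better cells. If none is available, she chooses nothing and skips all her cells. Let $C^k$ and $S^k$ be the sets of chosen and skipped cells.
\item If $C^k=\emptyset$, the rule stops and returns any member of $X^k$.
\item Otherwise, the agents eat: $\pi^{k+1}=\pi^k+\delta^k\one_{C^k}$, where
\[
\delta^k=\max_{q\in X^k}\ \min_{c\in C^k}\ \bigl(q(c)-\pi^k(c)\bigr).
\]
\end{enumerate}

This is Algorithm~1 of \citet{AB22}.\footnote{Their algorithm deletes an agent once she has nothing to choose. This gives the same run, because skipped cells stay skipped; see \eqref{eq:chain} below. In counting rounds, we leave out the last pass, in which nobody eats.} A skipped cell is unavailable, so step~1 says in particular:
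\begin{equation}\label{eq:skip}\tag{$*$}
\parbox{0.84\textwidth}{\emph{If $q\in X^k$ exceeds $\pi^k$ on the cells chosen by agents $1,\dots,i-1$, then $q$ equals $\pi^k$ on the cells skipped by agent $i$.}}
\end{equation}
The whole analysis rests on \eqref{eq:skip}. Its first consequence is that the set of skipped cells grows in every round.

\begin{restatable}{theorem}{thmterminates}\label{thm:terminates}
VER is well defined and stops after $K\le mn$ rounds of eating. The set $X^K$ of its possible outcomes is non-empty, and each member equals $\pi^K$ on every cell.
\end{restatable}

Now take a rival that is not equivalent to the outcome, and consider the first guarantee it breaks, ordering by round and then by agent. The rival respects the choices of all earlier agents in that round. By \eqref{eq:skip}, it cannot compensate the agent concerned with more of a better class.

\begin{restatable}{theorem}{thmefficient}\label{thm:efficient}
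Let $p$ be an outcome of VER. For every $q\in X$ with $q\not\sim p$, some agent $i$ has $p\succ_i^{\LD}q$. Hence $p$ is constrained $\LD$-efficient and constrained $\SD$-efficient.
\end{restatable}

When $X$ is given by linear inequalities, every step of the rule is a matter of linear programming. As usual, we take the data to be rational and measure the input by its binary length.

\begin{restatable}{theorem}{thmpolynomial}\label{thm:polynomial}
If $X$ is given as a finite union of polytopes, each described by linear inequalities, then an outcome of VER can be found in polynomial time.
\end{restatable}

\subsection{Ordinal Egalitarianism and Equal Treatment of Equals}

The \emph{signature} of an allocation $q$ is the list of the numbers $t_q(c)$, one for each cell, sorted in non-decreasing order. We call $p$ \emph{leximin better} than $q$ if its signature is lexicographically larger. Equivalently, the smallest number that occurs with different multiplicities in the two signatures occurs more often in that of $q$. A feasible allocation is \emph{ordinally egalitarian} if no feasible allocation is leximin better.

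Suppose that the midpoint of the outcome and a rival is feasible. In the round in which the rival drops out, the midpoint respects the choices of all agents. We can then apply \eqref{eq:skip} to all of them at once.

\begin{restatable}{lemma}{lemmidpoint}\label{lem:midpoint}
Let $p$ be an outcome of VER, and let $q\in X$ with $q\not\sim p$. If $\frac12(p+q)\in X$, then $p$ is leximin better than $q$.
\end{restatable}

Both fairness properties are special cases. For the second, let $q^{(ij)}$ denote $q$ with rows $i$ and $j$ exchanged.

\begin{restatable}{theorem}{thmegalitarian}\label{thm:egalitarian}
If $X$ is convex, the outcomes of VER are exactly the ordinally egalitarian allocations in $X$. In particular, they do not depend on the order of the agents.
\end{restatable}

\begin{restatable}{theorem}{thmequals}\label{thm:equals}
Suppose that ${\succsim_i}={\succsim_j}$ and that, for every $q\in X$, the segment from $q$ to $q^{(ij)}$ lies in $X$. Then every outcome $p$ of VER has $p(i,E)=p(j,E)$ for all $E\in\mathcal E_i$.
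\end{restatable}

\begin{example}
The midpoint condition cannot be dropped. Let the preferences be
\[
a\succ_1 b\succ_1 c,\qquad a\succ_2 c\succ_2 b,\qquad c\succ_3 a\succ_3 b.
\]
Let $p$ give $a,b,c$ to agents $1,2,3$, respectively, and let $q$ give them $b,a,c$. On $X=\{p,q\}$, agent~1 chooses $a$, which makes agent~2 skip $a$ and $c$. The outcome is $p$. The rival $q$ breaks the first guarantee of agent~1, who indeed prefers $p$. Yet $q$ is leximin better, because its signature has one zero and that of $p$ has two. If $X$ is the whole segment from $p$ to $q$, then agents 1 and 2 both choose $a$, and the outcome is the ordinally egalitarian allocation $\frac12(p+q)$.
\end{example}

\section{Beyond Allocation Problems}

The proofs of Theorems~\ref{thm:terminates}--\ref{thm:egalitarian} use only that $X$ is compact and that each $q(c)$ is a linear function of $q$ that is non-negative on $X$. They therefore apply unchanged to collective choice. Let the agents rank a set $A$ of $m$ alternatives, let $X\subseteq\mathbb R_+^A$ be non-empty and compact, and put $q(i,E)=\sum_{a\in E}q(a)$, with one guarantee for each cell as before. This covers probabilistic voting, budget division, and lotteries over matchings or over allocations of bundles. The running time is then polynomial in $n$, $|A|$, and the length of the description of $X$.

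\appendix
\section*{APPENDIX}

\section{Proofs From Section~\ref{sec:ver}}

\thmterminates*
\begin{proof}
Suppose that $X^k$ and $C^k$ are non-empty. The allocation that made the last chosen cell available exceeds $\pi^k$ on all of $C^k$. So the maximum $\delta^k$, which exists by compactness, is positive, and $X^{k+1}\neq\emptyset$.

Every member of $X^{k+1}$ lies in $X^k$ and exceeds $\pi^k$ on $C^k$. By \eqref{eq:skip}, it equals $\pi^k=\pi^{k+1}$ on $S^k$. The cells in $S^k$ are thus unavailable in round $k+1$. Since they form an initial segment of each agent's ranking, they are skipped again. If no further cell were skipped, we would have $C^{k+1}=C^k$, and $\delta^{k+1}>0$ would contradict the maximality of $\delta^k$. Hence
\begin{equation}\label{eq:chain}
S^0\subsetneq S^1\subsetneq S^2\subsetneq\cdots,
\end{equation}
and the rule stops in some round $K\le mn$. In that round, no cell is chosen and every cell is skipped. By \eqref{eq:skip}, every member of $X^K$ equals $\pi^K$.
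\end{proof}

\thmefficient*
\begin{proof}
By Theorem~\ref{thm:terminates}, $q\notin X^K$. So $q\in X^k\setminus X^{k+1}$ for some $k<K$, and $q$ falls short of $\pi^{k+1}$ on a cell chosen in round $k$. Let $(i,E_i)$ be the first such cell in the order of the agents. Then
\begin{equation}\label{eq:broken}
q(i,E_i)<\pi^{k+1}(i,E_i)\le p(i,E_i).
\end{equation}
On the cells chosen by agents $1,\dots,i-1$, both $p$ and $q$ are at least $\pi^{k+1}$ and so exceed $\pi^k$. By \eqref{eq:skip}, they agree on all cells of agent $i$ that are better than $(i,E_i)$. Thus $p\succ_i^{\LD}q$.
\end{proof}

For the running time, we use that rational linear programs can be solved in polynomial time, and that each vertex of a polytope has binary length polynomial in that of the rational system defining the polytope \citep[Chapters 13 and 10]{Sch86}.

\thmpolynomial*
\begin{proof}
For a non-empty set $D$ of cells and each given polytope $P$, consider the program
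\[
\max\{\epsilon\ge0 : q\in P,\ q\ge\pi^k+\epsilon\one_D\},
\]
and let $g(D)$ be the largest value among the feasible ones. Then $\delta^k=g(C^k)$. A cell is available if and only if $g(D)>0$, where $D$ consists of this cell and the cells chosen before it in the round. An outcome is found by solving $q\in P$, $q\ge\pi^K$ for each $P$. By Theorem~\ref{thm:terminates}, this makes $O(m^2n^2)$ programs per polytope.

It remains to bound the binary length of the $\delta^k$, and with it that of the $\pi^k$. Let $P$ be one of the polytopes that contains an outcome $p$, and consider the polytope
\[
Q=\Bigl\{(q,d)\in P\times\mathbb R_+^K : q\ge\sum_{k<K}d^k\one_{C^k}\Bigr\}.
\]
It has a description of polynomial length and contains $(p,\delta)$. If $(q,d)\in Q$ and $d^h=\delta^h$ for all $h<k$, then $d^k\le\delta^k$ by the definition of $\delta^k$. Maximizing $d^0,\dots,d^{K-1}$ in turn therefore leaves a non-empty face of $Q$ on which $d=\delta$. This face contains a vertex of $Q$, so $\delta$ has polynomial length.
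\end{proof}

\lemmidpoint*
\begin{proof}
Take $k$ and $(i,E_i)$ as in \eqref{eq:broken}. The midpoint lies in $X^k$ and exceeds $\pi^k$ on $C^k$, so by \eqref{eq:skip} it equals $\pi^k$ on $S^k$. Since $p,q\ge\pi^k$, we get $p=q=\pi^k=\pi^{k+1}$ on $S^k$. As $S^k$ consists of initial segments, $t_p=t_q$ on $S^k$.

Let $\tau=\delta^0+\dots+\delta^k$. By \eqref{eq:chain}, a cell $c\notin S^k$ was not skipped in any of the rounds $0,\dots,k$. In each of them, its owner chose $c$ or a better cell, so $t_{\pi^{k+1}}(c)=\tau$. Hence $t_p\ge\tau$ outside $S^k$. On the other hand, $q$ equals $\pi^{k+1}$ on the cells that agent $i$ skips, so \eqref{eq:broken} gives $t_q(i,E_i)<\tau$.

Counted with multiplicity, the entries below $\tau$ in the signature of $q$ are thus those in the signature of $p$ and at least one more. So $p$ is leximin better than $q$.
\end{proof}

\thmegalitarian*
\begin{proof}
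Let $p$ be an outcome and $q\in X$. If $q\sim p$, then $q$ is an outcome with the same signature. Otherwise, $p$ is leximin better than $q$ by Lemma~\ref{lem:midpoint}.
\end{proof}

\thmequals*
\begin{proof}
The allocation $q=p^{(ij)}$ and the midpoint $\frac12(p+q)$ are feasible, and $q$ has the same signature as $p$. By Lemma~\ref{lem:midpoint}, $q\sim p$. Hence $p(i,E)=q(i,E)=p(j,E)$.
\end{proof}

\end{document}
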